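# Free arcs in the presence of periodic orbits: a sharp topological Poincaré–Birkhoff theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h$ be a homeomorphism of the closed annulus, isotopic to the identity, with at most one fixed point. Bonino proved that some essential curve or some crossing arc meets its image at most in that point. We prove that the arc can be taken *disjoint* from its image, and that one fixed point may be allowed in every Nielsen class. The result extends to any number of iterates. We also remove the boundary, Nielsen-class and finiteness hypotheses from Bonino's refined theorem. Both results rest on a trichotomy that needs no assumption on the fixed point set.

## 1. Introduction

### Notation

Let $A=(\mathbb R/\mathbb Z)\times[0,1]$ and $\tilde A=\mathbb R\times[0,1]$, with covering map $\pi$, deck translation $T$ and first coordinate $p_1$. Write $\tilde E=\pi^{-1}(E)$. Throughout, $h$ is a homeomorphism of $A$ isotopic to the identity, and $H$ is a lift of $h$.

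A *crossing arc* joins the two boundary components and otherwise lies in the interior. For a crossing arc $\beta$ of $\tilde A$, let $R(\beta)$ be the open region on its right. Write $\beta<\beta'$ if $\beta'\subset R(\beta)$, and $\beta\le\beta'$ if $\beta'\subset\overline{R(\beta)}$. Two crossing arcs of $A$ *do not cross* if any two of their lifts are comparable for $\le$.

For $r=p/q$ in lowest terms, with $q\ge1$, put
$$\Phi_r=T^{-p}H^q,\qquad E_r=\pi(\operatorname{Fix}\Phi_r)\subset A.$$
The sets $E_r$ with $r\in\mathbb Z$ are the Nielsen classes of $h$. Let $\mathbb Q_n$ be the set of rationals with denominator at most $n$.

Extend $H$ to $\mathbb R^2$ by $H(x,y)=H(x,0)+(0,y)$ for $y\le0$, and $H(x,y)=H(x,1)+(0,y-1)$ for $y\ge1$. Then $h$ extends to the sphere $\Sigma$ obtained by adding two *poles* to $(\mathbb R/\mathbb Z)\times\mathbb R$. The two components of $\Sigma\setminus A$ are the *caps*. Fixed and periodic points always mean those in $A$ or $\tilde A$.

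Let $E\subset A$ be compact and $h$-invariant.

- An *$E$-barrier* is an essential Jordan curve $J\subset A$, not contained in $E$, such that $J\cap h(J)\subset E$ and one of the two closed discs $D\subset\Sigma$ bounded by $J$ satisfies $h(D)\subset D$.
- An *$E$-trap* is an open set $O\subset\Sigma$ that contains one cap, misses the other, and satisfies $h(\overline O\setminus E)\subset O$.
- An *angle off $E$* is a continuous function $u:\tilde A\setminus\tilde E\to\mathbb R$ such that $u\circ T=u+1$ and $u-p_1$ is bounded.

A barrier gives a nonempty wandering open set $\operatorname{int}D\setminus h(D)\subset A$, so area-preserving maps have none. A barrier meets $\partial A$ only in $E$. A periodic orbit that meets a barrier is contained in it, because $h(\operatorname{int}D)\subset\operatorname{int}D$.

Finally, an *index-one curve* of a lift $G$ is a Jordan curve in the open strip along which $G(z)-z$ is nonzero and has winding number $1$.

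### Previous results

Under the boundary twist condition, Kerékjártó [Ke] found an essential curve disjoint from its image when $h$ has no fixed point. Carter [Ca] found one meeting its image in at most one point when $h$ has at most one fixed point. Without a twist condition, the best results I know are the following.

1. **Bonatti–Guillou** [Gu, Théorème 5.1]. If $h$ has no fixed point, then some essential curve or crossing arc is disjoint from its image.

2. **Béguin–Crovisier–Le Roux–Patou** [BCLP]. If $h$ has no periodic point, then either some essential curve is disjoint from its image, or for every $n$ some crossing arc is disjoint from its first $n$ iterates. They also obtain such an arc whenever the rotation set misses $\mathbb Q_n$. Wang [Wa] has a version for the open annulus. These hypotheses exclude orbits of period at most $n$.

3. **Bonino** [Bo, Theorem 3.1]. If $h$ has at most one fixed point, then some essential curve or crossing arc meets its image at most in that point, without crossing it. His Theorem 3.2 gives a barrier, or a crossing arc touched by its image only from one side and only at fixed points, under three assumptions:
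   - (i) one boundary circle has no fixed point;
   - (ii) no two consecutive Nielsen classes are nonempty;
   - (iii) there are finitely many fixed points, all of index $0$.

### New results

**Theorem A.** *Let $n\ge1$. Suppose that for each $r\in\mathbb Q_n$ the set $E_r$ contains at most one orbit. Then at least one of the following holds.*

1. *There is an $E_r$-barrier $J$ for some $r\in\mathbb Q_n$. In particular, $J\cap h(J)$ is empty or a single periodic orbit.*
2. *There is a crossing arc $\alpha$ such that $\alpha,h(\alpha),\dots,h^n(\alpha)$ are pairwise disjoint.*

Already for $n=1$, this has a weaker hypothesis and a stronger conclusion than Bonino's Theorem 3.1. It is sharp: Section 7 shows that it fails for a map with two fixed points, even when both have index $0$.

**Theorem B.** *Let $n\ge1$. Suppose that for each $r\in\mathbb Q_n$ the set $E_r$ is totally disconnected and $\Phi_r$ has no index-one curve. Then at least one of the following holds.*

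1. *There is an $E_r$-barrier for some $r\in\mathbb Q_n$.*
2. *There are consecutive elements $r<r'$ of $\mathbb Q_n$ and a crossing arc $\alpha$ such that any two of $\alpha,h(\alpha),\dots,h^n(\alpha)$ do not cross and meet only in $E_r\cup E_{r'}$.*

For $n=1$, this drops (i) and (ii), allows infinitely many fixed points, and imposes no index condition on boundary fixed points. It contains Bonino's Theorem 3.2 (see Section 6).

The main tool needs no hypothesis on the fixed points.

**Theorem C.** *Let $N=\pi(\operatorname{Fix}H)$. At least one of the following holds.*

1. *$H$ has an index-one curve.*
2. *$h$ has an $N$-trap.*
3. *There is an angle $u$ off $N$ such that $u\circ H-u$ is everywhere positive or everywhere negative.*

**Corollary D.** *Let $r\in\mathbb Q$, and suppose that $h$ has no $E_r$-barrier. Then $E_r$ contains at least two orbits in each of the following cases:*

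- *every crossing arc of $\tilde A$ meets its image under $\Phi_r$;*
- *some invariant probability measure $\mu$ with $\mu(E_r)<1$ satisfies $\int(p_1\circ H-p_1)\,d\mu=r$.*

This contains both of Bonino's applications [Bo, Theorems 5.2 and 5.7].

**Borrowed ideas.** Attractors made of cells come from the brick decompositions of Le Calvez and Sauzet [LS], used in [Bo]. Building a Lyapunov function from attractors is Conley's idea [Co]. The commuting pair $\Phi,\Psi$ of Section 6 comes from [BCLP]. The last part of Proposition 5 adapts [Bo, Lemma 4.6].

## 2. Tools

Besides the Schoenflies theorem, we use the following classical facts.

**(F1)** [Fr, Proposition 1.3]. Let $G$ be an orientation-preserving homeomorphism of the plane. Let $V_i$, $i\in\mathbb Z/m$, be pairwise disjoint open discs with $G(V_i)\cap V_i=\emptyset$ and $G(V_i)\cap V_{i+1}\ne\emptyset$. Then some Jordan curve has index $1$ for $G$.

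**(F2)** [Wh, Chapters I–II]. A continuum that is locally connected outside a closed totally disconnected set is locally connected, hence arcwise connected.

**(F3)** The separation theorem [Wh, Chapter VI, §3]. Let $P,Q$ be closed subsets of the sphere with $P\cap Q$ totally disconnected. Let $a\in P\setminus Q$ and $b\in Q\setminus P$. Then some Jordan curve separates $a$ from $b$ and meets $P\cup Q$ only within $P\cap Q$.

**(F4)** A closed totally disconnected set does not disconnect a connected surface. A closed subset of a rectangle that meets every path from left to right contains a continuum joining the top to the bottom.

**Lemma 1.** *Let $E\subset A$ be compact and $h$-invariant.*

*(a) If $h^k$ has an $E$-trap for some $k\ne0$, then so does $h$.*

*Suppose in addition that $E$ is totally disconnected.*

*(b) Let $J\subset\Sigma$ be a Jordan curve separating the poles. If $h(J\setminus E)$ lies in one component $O$ of $\Sigma\setminus J$, then $J$ is an $E$-barrier and $O$ is an $E$-trap.*

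*(c) If $h$ has an $E$-trap, then it has an $E$-barrier.*

*Proof.* (a) If $O$ is a trap for a map, then $\Sigma\setminus\overline O$ is a trap for its inverse. So assume $k>0$, and let $O$ be a trap for $h^k$.

Choose a continuous $\chi:\Sigma\setminus E\to[0,1]$ equal to $0$ outside $O$ and to $1$ on $h^k(\overline O)\setminus E$. Then $\chi\circ h^k\ge\chi$, with equality only where $\chi\in\{0,1\}$. Put $w=\sum_{0\le i,j<k}\chi\circ h^{i+j}$. Then
$$w\circ h-w=\sum_{0\le j<k}(\chi\circ h^k-\chi)\circ h^j\ge0,$$
with equality only where $w$ is an integer. Also $w=k^2$ on one cap and $w=0$ on the other. Hence $\{w>1/2\}$ is a trap for $h$.

(b) Put $D=\overline O$. Since $J\setminus E$ is dense in $J$, we have $h(J)\subset D$. The connected set $\Sigma\setminus D$ misses $h(J)$ and contains a pole outside $h(D)$, so it misses $h(D)$. Thus $h(D)\subset D$ and $h(D\setminus E)\subset O$.

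A horizontal circle in a cap is invariant and misses $E$. If it lies in $D$, it therefore lies in $O$. Moving such circles outwards from the pole in $O$ shows that $O$ contains that whole cap. The same argument for $h^{-1}$ shows that $\Sigma\setminus D$ contains the other cap. Hence $J\subset A$, and both conclusions follow.

(c) Let $O$ be a trap, and let $U$ be the component of $O\setminus E$ containing its cap. The set $\overline U\setminus E$ is connected, so $h(\overline U\setminus E)\subset U$.

Apply (F3) to $P=h(\overline U)$, $Q=\Sigma\setminus U$ and the poles. This gives a curve $J$ with $J\setminus E\subset U\setminus P$. Then $h(J\setminus E)$ lies in $P\setminus E$, which is connected and misses $J$. Apply (b). ∎

**Periodization.** Let $\chi:\tilde A\setminus\tilde E\to[0,1]$ be continuous, equal to $0$ far to the left and to $1$ far to the right. Let $S$ be a homeomorphism of $\tilde A$ preserving $\tilde E$, with $p_1\circ S^j-p_1\to\pm\infty$ uniformly as $j\to\pm\infty$. Put
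$$[\chi]_S=\sum_{j\le0}\chi\circ S^j-\sum_{j>0}(1-\chi\circ S^j).$$
On a bounded set only finitely many terms are nonzero. We have $[\chi]_S\circ S=[\chi]_S+1$, and $[\chi]_T$ is an angle. If $G$ preserves $\tilde E$ and commutes with $S$, then
$$[\chi]_S\circ G-[\chi]_S=\sum_{j\in\mathbb Z}(\chi\circ G-\chi)\circ S^j.\tag{1}$$

## 3. Proof of Theorem C

Assume that alternatives 1 and 2 fail, and put $F=\tilde N$.

Some crossing arc of $A$ misses $N$. Otherwise the component of $\Sigma\setminus N$ containing the lower cap would be an $N$-trap. Fix such an arc. Its lifts cut $\tilde A$ into bounded open regions, called *boxes*, which are translates of one another.

Choose a locally finite triangulation of $A\setminus N$, and call the lifts of its closed triangles *cells*. Take it so fine that every cell has diameter at most $1$ and is disjoint from its image under $H$.

Write $c\to c'$ if $H(c)\cap c'\neq\emptyset$. A *chain* is a sequence $c_0\to\dots\to c_m$ with $m\ge0$. Its *displacement* is $\min p_1(c_m)-\min p_1(c_0)$. The main task is to bound all displacements on one side.

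### Step 1. No chain of positive length returns to its first cell

This is the closed-disc form of Franks' lemma, due to Guillou and Le Roux [LR]. We recall the argument.

Take a shortest closed chain $(c_i)_{i\in\mathbb Z/m}$. Its cells are distinct, and $c_i\to c_j$ only if $j=i+1$. Choose $x_i\in c_i$ with $y_{i+1}=H(x_i)\in c_{i+1}$. Then $x_i$ and $y_i$ lie in no $c_j$ with $j\ne i$.

Join $y_i$ to $x_i$ by a possibly degenerate arc through the interior of $c_i$. These arcs are pairwise disjoint, and each is disjoint from its image. Thicken them slightly and intersect with the open strip. This gives discs as in (F1), hence an index-one curve, a contradiction.

### Step 2. Displacement within one equivalence class

Call a cell *marked* if it contains a point $x$ such that $x$ and $H(x)$ do not lie in a common box. The set of such points is closed in $\tilde A$, is $T$-invariant and misses $F$. So there are finitely many marked cells modulo $T$.

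A chain of unmarked cells stays in one box, and single steps have bounded displacement. Hence the displacement is uniformly bounded for chains in which no two marked terms agree modulo $T$.

Write $c\preceq c'$ if some chain leads from $c$ to a translate of $c'$. This is a preorder. Let $\mathcal C$ be one of its equivalence classes.

*Claim. The displacements of the chains whose marked cells all belong to $\mathcal C$ are bounded below or bounded above.*

Call a chain of positive length from $c$ to $T^kc$ a *loop of degree $k$ at $c$*. By Step 1, $k\neq0$.

Suppose there are a positive loop at $c\in\mathcal C$ and a negative loop at $c'\in\mathcal C$. Go from $c$ to a translate of $c'$, follow the negative loop many times, and return to a translate of $c$. This is a negative loop at $c$. Concatenating suitable multiples of the two loops at $c$ gives degree $0$, which is impossible.

So all loops at cells of $\mathcal C$ have the same sign, say positive. Take a chain as in the claim. If two of its marked terms agree modulo $T$, delete the loop between them and translate the tail. This lowers the displacement. Repeating, we reach a chain of uniformly bounded displacement. The claim follows.

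### Step 3. Attractors without crossing arcs

An *attractor* is a $T$-invariant family $\mathcal X$ of cells such that $c\in\mathcal X$ and $c\to c'$ imply $c'\in\mathcal X$. Its union $|\mathcal X|$ is closed in $\tilde A\setminus F$, and $H$ maps it into its interior relative to $\tilde A$.

*Claim. If $|\mathcal X|$ contains no crossing arc, then its components have uniformly bounded diameter.*

Suppose not. A component of very large diameter contains many marked cells, hence two distinct ones that agree modulo $T$. So some component $K$ of the polyhedron $\pi(|\mathcal X|)$ contains a noncontractible loop, and therefore an essential Jordan curve $\gamma$. By hypothesis $K$ misses a boundary circle, say the upper one.

If $h(K)$ lies in another component, then $h(\gamma)\cap\gamma=\emptyset$. Lemma 1(b), with $E=\emptyset$, gives a trap, a contradiction.

So $h(K)\subset\operatorname{int}_AK$. Replacing $\gamma$ by a small perturbation of $h(\gamma)$, we may assume $\gamma\subset K\setminus\partial A$.

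Let $V$ be the component of $\Sigma\setminus(K\cup N)$ containing the upper cap. Its closure misses $\operatorname{int}_\Sigma K$. Because of $\gamma$, it also misses the lower boundary circle. Hence $\overline V\cap h(K)=\emptyset$.

The connected set $h^{-1}(\overline V\setminus N)$ thus misses $K\cup N$ and contains the upper cap, so it lies in $V$. Therefore $V$ is an $N$-trap for $h^{-1}$. By Lemma 1(a), this is a contradiction.

### Step 4. All displacements are bounded on one side

Consider the attractors whose union contains a crossing arc. The family of all cells is one. Choose such an attractor $\mathcal X$ with the fewest marked cells modulo $T$, and let $\delta\subset|\mathcal X|$ be a crossing arc.

If $\mathcal X$ has no marked cell, put $\mathcal Y=\emptyset$. Otherwise, choose a marked cell $b$ that is $\preceq$-minimal among the marked cells of $\mathcal X$, and put
$$\mathcal Y=\{c\in\mathcal X: c\not\preceq b\}.$$
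This is an attractor that omits $b$. In both cases $|\mathcal Y|$ contains no crossing arc, so Step 3 applies to it.

The marked cells of $\mathcal X\setminus\mathcal Y$ are all equivalent. By Step 2, the displacements of chains in $\mathcal X\setminus\mathcal Y$ are bounded on one side. Conjugating by $(x,y)\mapsto(-x,y)$ if necessary, assume they are bounded below. This conjugation only changes the sign in alternative 3.

Let $X_0$ be the union of the cells of $\mathcal X$ that meet $\delta$. Let $X_{k+1}$ be the union of the cells that meet $H(X_k)$. Each $X_k$ is a connected finite union of cells of $\mathcal X$, and contains $H^k(\delta)$. In particular, $X_k\not\subset|\mathcal Y|$.

A cell of $X_k$ that is not in $\mathcal Y$ ends a chain starting in $X_0$ and lying wholly in $\mathcal X\setminus\mathcal Y$. Such cells are therefore bounded on the left, uniformly in $k$. By connectedness of $X_k$ and Step 3, every other cell of $X_k$ is within a uniformly bounded distance of one of them. Hence $\bigcup_kX_k$ is bounded on the left.

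Call a cell *good* if, for some $k\ge0$, it is a cell of $X_k$ or lies in $R(H^k\delta)$. Good cells are uniformly bounded on the left, and all cells far enough to the right are good.

A successor of a good cell is good. Indeed, if $c\subset R(H^k\delta)$ and $c\to c'$, then $c'$ either lies in $R(H^{k+1}\delta)$ or meets $H^{k+1}\delta$. In the second case it is a cell of $X_{k+1}$.

Any chain can be translated to start at a good cell in a fixed bounded region. So there is $C>0$ such that every chain has displacement at least $-C$.

### Step 5. The angle

Let $c$ be a cell meeting $[0,1]^2$. Consider the chains of positive length that start at $c$ or at a cell contained in $\{p_1\ge C+2\}$. Let $W_c$ be the union of their last cells.

By Steps 1 and 4, $c$ is not one of these last cells, so $c\cap\operatorname{int}W_c=\emptyset$. The set $H(W_c\cup c)$ is closed in $\tilde A\setminus F$ and lies in $\operatorname{int}W_c$.

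Choose a continuous $\chi_c:\tilde A\setminus F\to[0,1]$ equal to $0$ outside $\operatorname{int}W_c$ and to $1$ on $H(W_c\cup c)$. Then $\chi_c\circ H\ge\chi_c$, strictly on $c$. There is also a constant $C'$, independent of $c$, such that $\chi_c=0$ on $\{p_1\le-C'\}$ and $\chi_c=1$ on $\{p_1\ge C'\}$. So the functions $[\chi_c]_T-p_1$ are uniformly bounded.

List the cells meeting $[0,1]^2$ as $c_1,c_2,\dots$, with repetitions if there are finitely many. Then
$$u=\sum_{i\ge1}2^{-i}[\chi_{c_i}]_T$$
is an angle off $N$, and (1) gives $u\circ H>u$ everywhere. ∎

## 4. Averaging and gluing angles

Put
$$\Delta u=u\circ H-u,\qquad M_mu=\frac1m\sum_{i=0}^{m-1}u\circ H^i.$$
If $u$ is an angle, so is $M_mu$, and $\Delta M_mu=M_m\Delta u=(u\circ H^m-u)/m$. In particular, for $r=p/q$,
$$\Delta M_qu-r=\tfrac1q\,(u\circ\Phi_r-u).\tag{2}$$

**Lemma 2.** *Suppose that $h$ has no $E_r$-barrier, that $E_r$ is totally disconnected, and that $\Phi_r$ has no index-one curve. Then there is an angle $u$ off $E_r$ with $\Delta u>r$ everywhere or $\Delta u<r$ everywhere. The last two hypotheses hold whenever $E_r$ contains at most one orbit.*

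*Proof.* By Lemma 1, $h^q$ has no $E_r$-trap. Apply Theorem C to $h^q$ and $\Phi_r$, and use (2).

For the last assertion, only a single orbit in the interior of $A$ needs an argument. The vector field $\Phi_r(z)-z$ descends to $A$, and is nonzero and tangent along $\partial A$. So the indices of its zeros add up to $0$. These indices are equal, because $H$ commutes with $\Phi_r$. Hence they all vanish, and there is no index-one curve. ∎

Write $\Delta u\succ r$ if $\Delta u\ge r$ everywhere, with strict inequality wherever $u$ is irrational. Define $\Delta u\prec r$ in the same way.

Both properties are preserved by $M_m$. Indeed, equality for $M_mu$ at $z$ forces equality for $u$ at $z,\dots,H^{m-1}z$, and then $M_mu(z)$ is rational.

**Lemma 3.** *Let $r<r'$. If $u_1,u_2$ are angles off $E$ with $\Delta u_1\succ r$ and $\Delta u_2\prec r'$, then some angle $u$ off $E$ satisfies $r\prec\Delta u\prec r'$.*

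*Proof.* Put $v_i=M_mu_i$ and $s=(p_1\circ H^m-p_1)/m$. The function $s$ is $T$-invariant. With constants independent of the point and of $m$,
$$v_2-v_1=O(1),\qquad\Delta v_i=s+O(1/m),\qquad\Delta s=O(1/m).$$

Let $d=(r'-r)/5$. Choose a Lipschitz function $\phi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,r+2d]$ and to $1$ on $[r'-2d,\infty)$. The angle
$$u=v_1+(\phi\circ s)(v_2-v_1)$$
satisfies $\Delta u=s+O(1/m)$. Take $m$ so large that $|\Delta u-s|<d$ and $|\Delta s|<d$.

If $s(z)\le r+d$, then $u=v_1$ at both $z$ and $H(z)$. This gives the required lower bound at $z$, and also $\Delta u(z)<r+2d<r'$. The case $s(z)\ge r'-d$ is symmetric. At all other points, $r<\Delta u<r'$. ∎

## 5. Avoiding a single periodic orbit

The angle of Lemma 2 need not extend continuously to $\tilde E_r$. When $E_r$ is a single orbit, we can replace it by an angle defined everywhere. This is what makes the arcs of Theorem A disjoint.

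**Proposition 4.** *Suppose that $E_r$ contains at most one orbit, that $h$ has no $E_r$-barrier, and that some angle $u$ off $E_r$ satisfies $\Delta u>r$. Then:*

*(a) some crossing arc $\beta$ satisfies $\beta<\Phi_r(\beta)$;*

*(b) some angle $w$ defined on all of $\tilde A$ satisfies $\Delta w\succ r$.*

*By reflection, the same holds with all inequalities reversed.*

*Proof.* Write $r=p/q$, $\Phi=\Phi_r$ and $F=\tilde E_r$.

**Step 1. A change of generators.** Choose integers $a,b$ with $b>q$ and $bp-aq=1$. Put $S=T^{-a}H^b$. Then
$$T=S^q\Phi^{-b},\qquad H=S^p\Phi^{-a}.\tag{3}$$
Thus $F$ is empty or consists of the points $z_j=S^jz_0$, $j\in\mathbb Z$.

From $\Delta u>r$ and $(b-q)r-(a-p)=1/q$, we get
$$u<u\circ\Phi<u\circ S-1/q.$$
Since $u-p_1$ is bounded, $p_1\circ S^j-p_1\to\pm\infty$ uniformly as $j\to\pm\infty$. So $S$ acts freely, properly and cocompactly on $\tilde A$. The quotient $\tilde A/S$ is a closed annulus, and $\mathbb R^2/S$ is an open one.

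Take $L>\sup(u\circ S-u)$. Let $\phi$ be $0$ on $(-\infty,-L]$, $1$ on $[L,\infty)$, and affine in between. Put $v=[\phi\circ u]_S$.

Every $S$-orbit outside $F$ contains a point $z$ with $-L<u(z)<u(\Phi z)<u(Sz)<L$. By (1),
$$v\circ S=v+1,\qquad v<v\circ\Phi<v+1.\tag{4}$$
The function $v$ is bounded on bounded sets, and tends to $\pm\infty$ with $p_1$.

One boundary line misses $F$, say the lower one. Put $v^*(x)=\max_{x'\le x}v(x',0)$. This function is continuous and nondecreasing. It satisfies (4), because $S$ and $\Phi$ are increasing on that line.

Let $B=\mathbb R\times[-1,1]$. Extend $v$ to $B\setminus F$ by
$$v(x,y)=(1+y)\,v(x,0)-y\,v^*(x),\qquad -1\le y\le0.$$
Then (4) still holds, and $v$ is nondecreasing on the line $y=-1$.

**Step 2. Level continua.** For each $t$, the closed set $v^{-1}(t)\cup F$ meets every path in $B$ from far left to far right. By (F4), it has a component $C_t$ meeting both boundary lines of $B$.

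The level set meets the line $y=-1$ in an interval, so $C_t$ is the only component meeting that line. In particular, $S(C_t)=C_{t+1}$. Since $F$ is discrete, $C_t\subset\overline{v^{-1}(t)}$. So the sets $C_t$ are compact, and uniformly bounded when $t$ is bounded.

We claim that some $C_t$ misses $F$. Suppose not. Then the sets
$$I_j=\{t:z_j\in C_t\}=I_0+j$$
cover $\mathbb R$. Each is bounded, because $v$ is bounded near $z_j$.

Each is also closed. If $t_k\in I_j$ tends to $t$, a Hausdorff limit of the $C_{t_k}$ is a continuum in $v^{-1}(t)\cup F$ that contains $z_j$ and meets the line $y=-1$. It therefore lies in $C_t$.

The $I_j$ form a locally finite cover of the connected space $\mathbb R$ by compact sets, so two of them intersect. Hence some $C_t$ contains two points of $F$. Steps 3 and 4 derive a contradiction from this.

**Step 3. A curve in $\mathbb R^2/S$.** Put $g=v\circ\Phi-v$, which is $S$-invariant with values in $(0,1)$. Put $d=\min(g,1-g)$ and
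$$U=\{z\in B\setminus F:\ |v(z)-t|<\tfrac13\min(d(z),d(\Phi^{-1}z))\}.$$
This is an open neighbourhood of $C_t\setminus F$, and it misses $S^kU$ for $k\ne0$. Moreover, $\Phi(U)$ misses every $S^kU$. Otherwise some $z$ would satisfy $|g(z)-k|<\frac23d(z)$, contrary to the definition of $d$.

Cover $C_t\setminus F$ by closed metric balls of $B$ that are centred on $C_t$, lie in $U$, and form a locally finite family in $B\setminus F$. Take each radius smaller than half the distance from the centre to $F$.

The union of $C_t$ and these balls is a continuum, locally connected outside a finite set. By (F2), it contains an arc joining two distinct points of $F$ and otherwise lying in $U$.

Let $f$ be the map induced by $\Phi$ on $\mathbb R^2/S$, and let $z_*$ be the image of $F$. The arc projects to an essential Jordan curve $J_0$ with $J_0\cap f(J_0)=\{z_*\}$.

**Step 4. A barrier for $h$.** The set $f(J_0\setminus\{z_*\})$ is connected, so it lies on one side of $J_0$. As in Lemma 1(b), $f$ maps that side into itself.

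By the Schoenflies theorem, we can fill the crescent between $J_0$ and $f(J_0)$ with curves through $z_*$. Iterating by $f$ gives a continuous family $(J_s)_{s\in\mathbb R}$ of nested essential curves. Any two meet only at $z_*$, and $f(J_s)=J_{s+1}$.

Let $\sigma(j,s)$ be the lift of $J_s\setminus\{z_*\}$ running from $z_j$ to $z_{j+1}$. These open arcs are pairwise disjoint, and
$$S\sigma(j,s)=\sigma(j+1,s),\qquad\Phi\sigma(j,s)=\sigma(j,s+1).$$
Put $\ell(j,s)=bj+qs$. By (3), $T$ preserves $\ell$ and $H$ increases it by $1$. Hence
$$\Lambda=F\cup\bigcup_{\ell(j,s)=0}\sigma(j,s)$$
is a $T$-invariant line. It projects to a Jordan curve separating the poles of $\Sigma$.

For fixed $j$, the arcs $\sigma(j,s)$ with $\ell(j,s)>0$ sweep out a connected set that misses $\Lambda$. It borders $\Lambda$ along the arc from $z_j$ to $z_{j+1}$. The side on which it lies does not depend on $j$, because the curves $J_s$ are nested.

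So $H(\Lambda\setminus F)$ lies on one side of $\Lambda$. Lemma 1(b) now gives an $E_r$-barrier. This contradiction proves the claim of Step 2.

**Step 5. Conclusion.** Take $C_t$ missing $F$. By (4), it is disjoint from its image under $\Phi$. A small connected neighbourhood of $C_t$ then contains a crossing arc $\beta$ of $\tilde A$ disjoint from $\Phi(\beta)$.

Since $v^*$ is nondecreasing and satisfies (4), $\Phi$ moves the lower boundary line to the right. Thus $\beta<\Phi(\beta)$, which proves (a).

Choose a continuous $\chi:\tilde A\to[0,1]$ equal to $0$ outside $R(\beta)$ and to $1$ on $\overline{R(\Phi\beta)}$. Put $w_0=[\chi]_T$. By (1), $w_0\circ\Phi\ge w_0$, with equality only where $w_0$ is an integer.

Put $w=M_qM_qw_0$. By (2),
$$\Delta w-r=\tfrac1q\,M_q(w_0\circ\Phi-w_0)\ge0.$$
If equality holds at $z$, then $w_0(H^kz)\in\mathbb Z$ and $w_0(H^{k+q}z)=w_0(H^kz)+p$ for $0\le k<q$. So $w(z)$ is rational. This proves (b). ∎

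## 6. Proofs of the main results

Let $r=p/q<r'=p'/q'$ satisfy $p'q-pq'=1$. Put $\Phi=\Phi_r$ and $\Psi=\Phi_{r'}^{-1}$. Then
$$T^{-m}H^k=\Phi^{kp'-mq'}\Psi^{kp-mq},\qquad\text{in particular}\quad T=\Phi^{q'}\Psi^q.\tag{5}$$
Let $\mathcal G=\{\Phi^i\Psi^j: i,j\ge0,\ i+j>0\}$.

**Proposition 5.** *Let $E$ be either $\emptyset$ or $E_r\cup E_{r'}$, and assume it is totally disconnected. Suppose that $h$ has no $E_r$-barrier and no $E_{r'}$-barrier, and that some angle $u$ off $E$ satisfies $r\prec\Delta u\prec r'$. Then there is a crossing arc $\beta$ with $\beta<T\beta$ and*
$$G(\beta\setminus\tilde E)\subset R(\beta)\qquad\text{for all }G\in\mathcal G.\tag{6}$$

*Proof.* **Construction of $\beta$.** Fix an irrational $t$. We have $u(\Phi z)\ge u(z)$, strictly if $u(z)=t$. We also have $u(\Psi z)\ge u(z)$, strictly if $u(\Psi z)=t$. So $\Phi$ and $\Psi$ map $\{u\ge t\}$ into $\{u>t\}$.

By (F4), one component $U$ of $\{u>t\}$ contains all points outside $\tilde E$ that are far enough to the right. By connectedness, $\Phi$ and $\Psi$ map $\overline U\setminus\tilde E$ into $U$. Put
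$$P=\Phi(\overline U)\cup\Psi(\overline U),\qquad Q=\overline{\tilde A\setminus(U\cup\tilde E)}.$$
Then $P\cap Q\subset\tilde E$. Also $P$ is bounded on the left and $Q$ is bounded on the right.

Double the strip along its boundary and add the two ends, obtaining a sphere. Apply (F3) to the closures of the doubles of $P$ and $Q$, and to the two ends. The resulting curve is essential in the doubled strip, so it contains a crossing arc $\beta$ of $\tilde A$. This arc satisfies $\beta\setminus\tilde E\subset U\setminus P$.

The set $P\setminus\tilde E$ is connected, misses $\beta$ and is unbounded on the right. So it lies in $R(\beta)$. It contains $G(U)$ for every $G\in\mathcal G$, which proves (6).

Since $\beta\setminus\tilde E$ is dense in $\beta$, we get $\beta\le G\beta$ and $\beta\cap G\beta\subset\tilde E$ for all $G\in\mathcal G$. By (5),
$$\beta\le G\beta\le T\beta\qquad\text{for }G\in\{\Phi,\Psi\}.$$

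**Disjointness of $\beta$ and $T\beta$.** Suppose they meet. Orient crossing arcs upwards. Two arcs that are comparable for $\le$ pass through their common points in the same order.

Let $y$ be the first common point of $\beta$ and $T\beta$, and put $x=T^{-1}y\in\beta$. Neither point is on the boundary, since $\beta$ meets each boundary line once. Both lie in $\tilde E$, so both are fixed by the same map $G\in\{\Phi,\Psi\}$.

We may assume that $x$ precedes $y$ on $\beta$. In the other case, exchange $x$ with $y$ and left with right, and replace $T,G$ by their inverses.

Let $e$ be the lower endpoint of $\beta$, and put $\sigma=\beta[x,y]$. Let $\Omega$ be the closed disc bounded by $\beta[e,y]$, $T(\beta[e,x])$ and the boundary segment $[e,Te]$.

We have $\Omega\cap T\Omega=T(\beta[e,x])$. For $j\ge2$, a point of $\Omega\cap T^j\Omega$ would lie in $T(\beta[e,x])\cap T^2\beta$, which is empty by the choice of $y$. So $\pi(\Omega)$ is an annulus, bounded by the lower circle and the essential Jordan curve $J=\pi(\sigma)$.

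Let $Z$ be the closed region between $\beta$ and $T\beta$. The set $\Omega\setminus\{y\}$ is open and closed in $Z\setminus\{y\}$. The half-open arc $G(\beta[e,y))$ lies in $Z\setminus\{y\}$ and starts on $[e,Te]$. Hence $G(\sigma)\subset\Omega$.

By (6), $G(\sigma\setminus\tilde E)$ misses $\sigma$, so it projects strictly below $J$. By Lemma 1(b), $J$ is an $E$-barrier for the power of $h$ lifted by $G$.

The points of $J\cap E$ are periodic, so this power keeps them in $J$. Thus $G$ maps $\sigma\cap\tilde E$ into itself. By (5), a point of $\tilde E$ not fixed by $G$ has an unbounded forward $G$-orbit. Therefore $J\cap E$ lies in $\pi(\operatorname{Fix}G)$, which is $E_r$ or $E_{r'}$.

Apply Lemma 1(b), (a) and (c) with this smaller set. They give an $E_r$-barrier or an $E_{r'}$-barrier for $h$, a contradiction. ∎

**Proof of Theorems A and B.** Assume that there is no $E_r$-barrier for any $r\in\mathbb Q_n$.

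By Lemma 2, each $r\in\mathbb Q_n$ admits an angle off $E_r$ with $\Delta u>r$ or with $\Delta u<r$. Taking $u=p_1$, the first case holds for very negative $r$ and the second for very positive $r$.

So there are consecutive $r<r'$ in $\mathbb Q_n$, an angle $u_1$ off $E_r$ with $\Delta u_1>r$, and an angle $u_2$ off $E_{r'}$ with $\Delta u_2<r'$. Consecutive Farey fractions satisfy $p'q-pq'=1$.

- For Theorem B, put $E=E_r\cup E_{r'}$ and restrict both angles.
- For Theorem A, put $E=\emptyset$ and replace both angles by those of Proposition 4(b).

Lemma 3 and Proposition 5 give an arc $\beta$. Since $\beta<T\beta$, its projection $\alpha$ is a crossing arc of $A$.

Let $1\le k\le n$ and $m\in\mathbb Z$. Then $m/k\notin(r,r')$. By (5), either $T^{-m}H^k$ or its inverse belongs to $\mathcal G$. By (6), $\alpha$ and $h^k(\alpha)$ do not cross and meet only in $E$. Applying powers of $h$ proves both theorems. ∎

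**Recovering Bonino's Theorem 3.2.** Take $n=1$. Assumption (iii) implies the hypotheses of Theorem B. Under (i), a barrier misses one boundary circle, so it bounds a subannulus with that circle.

Under (ii), one of $E_r,E_{r'}$ is empty, say $E_{r'}$. A point of $\Phi\beta\cap T\beta$ would then be fixed by $\Phi$, and so lie in $\beta\cap T\beta=\emptyset$. Hence $\beta\le\Phi\beta<T\beta$. Thus $h(\alpha)$ touches $\alpha$ from one side only, exactly along $\alpha\cap E_r$.

**Proof of Corollary D.** Suppose that $E_r$ contains at most one orbit. Lemma 2 gives an angle $u$ off $E_r$ with, say, $\Delta u>r$. Proposition 4(a) excludes the first case.

The function $u-p_1$ descends to a bounded function on the invariant set $A\setminus E_r$. So for an invariant probability measure $\mu$ with $\mu(E_r)<1$,
$$\int_A\Delta p_1\,d\mu=r\,\mu(E_r)+\int_{A\setminus E_r}\Delta u\,d\mu>r.$$
This excludes the second case. ∎

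## 7. Sharpness

We describe a map with exactly two fixed points, both of index $0$, that has no barrier and no crossing arc disjoint from its image. So "at most one orbit" cannot be replaced by "at most two" in Theorem A, and the arcs of Theorem B cannot always be made disjoint.

Take a flow on $A$ with the following phase portrait.

- The core circle $y=\frac12$ consists of two rest points $a=(0,\frac12)$ and $b=(\frac12,\frac12)$, and two orbits running leftwards.
- Above the core, an orbit $\gamma^+$ homoclinic to $a$ runs once around the annulus, rightwards.
- The open disc between the core and $\gamma^+$ is filled with nested loops homoclinic to $b$.
- The region above $\gamma^+$ is filled with essential closed orbits running rightwards.
- The lower half, including an orbit $\gamma^-$, is obtained by the symmetry $(x,y)\mapsto(x+\frac12,1-y)$.

Each rest point has one elliptic and three hyperbolic sectors, so its index is $0$. Let $h$ be a small-time map of the flow, and $H$ its natural lift. Then $\operatorname{Fix}h=E_0=\{a,b\}$.

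*No crossing arc is disjoint from its image.* A lift $\beta$ of such an arc would satisfy $H(\overline{R(\beta)})\subset R(\beta)$, because the boundary moves rightwards. This fails at the leftmost point of $\beta$ on the core line.

*There is no $E_0$-barrier.* Suppose that $J$ is one, with disc $D$. By symmetry, assume that $D$ contains the lower cap. We have $h(D\setminus E_0)\subset\operatorname{int}D$. So a nonconstant flow orbit contained in $D$ lies in $\operatorname{int}D$. Each of its points then has a neighbourhood whose forward flow orbit lies in $D$.

Points of $J\setminus E_0$ are not recurrent, so $J$ misses every closed orbit. By connectedness, $D$ contains all the lower closed orbits, and hence $\gamma^-$.

Forward orbits starting ever closer to a point of $\gamma^-$, from above, accumulate on the core orbit from $b$ to $a$. So that orbit lies in $D$. In the same way, forward orbits starting just above it accumulate on $\gamma^+$. So $\gamma^+\subset\operatorname{int}D$.

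By connectedness again, $\operatorname{int}D$ contains all the upper closed orbits, including the upper boundary circle. This is impossible, since $D$ misses the upper cap.
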